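\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Exact conditions for temporal regularity]{Exact conditions for temporal regularity of stochastic convolutions and martingales in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

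\begin{abstract}
We determine all integrands for which a parabolic stochastic convolution in a $2$-smooth Banach space $X$ has paths in $B^{1/2}_{\Phi_2,\infty}(0,T;X)$, where $\Phi_2(x)=\exp(x^2)-1$, or in $B^{1/2}_{q,\infty}(0,T;X)$, where $2<q<\infty$. We also characterize the continuous local martingales in a UMD space whose paths lie in $B^{1/2}_{\Phi_2,\infty}$, which answers a question of Ondrej\'at and Veraar. Both results come with two-sided moment estimates and Gaussian tails.
\end{abstract}

\maketitle

\section{Introduction}

Brownian paths are not H\"older continuous of order $1/2$, yet they do have smoothness $1/2$ when their increments are measured in an integral norm. They belong to $B^{1/2}_{q,\infty}(0,T)$ for all finite $q$, and Roynette \cite{Roy} showed that the Besov scale offers nothing better. Ciesielski \cite{Cie} placed them in the smaller Besov--Orlicz space $B^{1/2}_{\Phi_2,\infty}(0,T)$, where $\Phi_2(x)=\exp(x^2)-1$. His theorem was extended to Banach space valued Wiener processes in \cite{HV} and to real continuous local martingales with Lipschitz quadratic variation in \cite{OSK}.

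Ondrej\'at and Veraar \cite{OV} considered the mild solution of
\begin{equation}\label{eq:SPDE}
\mathrm du=Au\ud t+f\ud W,\qquad u(0)=0,
\end{equation}
where $A$ generates an analytic semigroup on a $2$-smooth space $X$ and $W$ is a cylindrical Brownian motion on a separable Hilbert space $H$. For $q\in(2,\infty]$ they proved that $u\in B^{1/2-1/q}_{\Phi_2,\infty}(0,T;X)$ if $f\in L^q(0,T;\gamma(H,X))$, and they bounded the $p$-th moment of the first norm by the $L^p\log^{p/2}L$ norm of the second. They asked whether their results extend to UMD spaces, and in particular to continuous local martingales in such spaces.

Later, Wichmann \cite{Wic} reduced the integrability in $\Omega$ needed to estimate stochastic integrals in $B^{1/2-1/q}_{p,\infty}$, and applied \cite{OV} to $p$-Laplace systems. Cox and van Winden \cite{CvW} obtained sharp moment bounds in generalized H\"older norms. Rough equations driven by Besov--Orlicz paths were studied in \cite{CHS}, where the martingales again have Lipschitz quadratic variation. For Brownian motion itself, smaller spaces of a new type were found in \cite{KSV}; we do not consider them here. As far as we know, no necessary and sufficient condition on $f$ has been given, and the UMD question has remained open.

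Our first result gives such a condition. Let $\cN_q(x)=x^q$ for $q<\infty$, let $\cN_\infty=\Phi_2$, and write
\[
B_q=B^{1/2}_{\cN_q,\infty}(0,T;X),\quad
G_q=\|f\|_{L^{\cN_q}(0,T;\gamma(H,X))},\quad
\Lambda_q=\|f\|_{L^q(0,T;\cL(H,X))}.
\]
Here $\cL(H,X)$ carries the operator norm. A norm is infinite outside of its space.

\begin{theorem}\label{thm:A}
Let $X$ be a separable $2$-smooth Banach space, let $A$ generate an analytic $C_0$-semigroup on $X$, and let $T>0$ and $q\in(2,\infty]$. There is a constant $C$ such that, for every progressive $f$ with paths in $L^2(0,T;\gamma(H,X))$, the mild solution of \eqref{eq:SPDE} has the following properties.
\begin{enumerate}[\rm(i)]
\item Almost surely, $u\in B_q$ if and only if $G_q+\Lambda_q<\infty$. Moreover, $G_q+\Lambda_q\le C\|u\|_{B_q}$ a.s.
\item $\P\big(\|u\|_{B_q}>C(G_q+r\delta),\ \Lambda_q\le\delta\big)\le2e^{-r^2}$ for all $r,\delta>0$.
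\item $(\E\|u\|_{B_q}^p)^{1/p}\le C\|G_q\|_{L^p(\Omega)}+C\sqrt p\,\|\Lambda_q\|_{L^p(\Omega)}$ for all $p\in[1,\infty)$.
\end{enumerate}
\end{theorem}

For $q=\infty$ this says that, almost surely,
\[
u\in B^{1/2}_{\Phi_2,\infty}(0,T;X)\iff f\in L^{\Phi_2}(0,T;\gamma(H,X))\cap L^\infty(0,T;\cL(H,X)).
\]
The class on the right is in general strictly larger than the one in \cite{OV}, even in Hilbert spaces (Example \ref{ex}). For $q<\infty$ we have $\Lambda_q\le G_q$, so $u\in B^{1/2}_{q,\infty}$ exactly when $f\in L^q(0,T;\gamma(H,X))$. Since $B^{1/2}_{q,\infty}\subset C^{1/2-1/q}\subset B^{1/2-1/q}_{\Phi_2,\infty}$, this strengthens the conclusion of \cite[Theorem 5.1]{OV} under the same hypothesis. In all cases the logarithmic loss of integrability in $\Omega$ disappears: $f\mapsto u$ is an isomorphism onto its range, both for $p$-th moments and for convergence in probability. Analyticity is necessary as well (Proposition \ref{prop:analytic}).

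Now let $M$ be a continuous local martingale in a UMD space. Yaroslavtsev \cite{Yar} constructed its covariation form. For an interval $I$, consider the centred Gaussian vector whose covariance is the increment of this form over $I$. Let $\Gamma_M(I)$ be its $L^2$-norm and let $\sigma_M(I)^2$ be its weak variance. With $\D_n$ the set of dyadic subintervals of $[0,1]$ of length $2^{-n}$, put
\[
G^\alpha=\sup_{n\ge0}2^{n\alpha}\Big\|\sum_{I\in\D_n}\Gamma_M(I)\one_I\Big\|_{L^{\Phi_2}(0,1)},\qquad
\Lambda^\alpha=\sup_{n\ge0}\max_{I\in\D_n}2^{n\alpha}\sigma_M(I).
\]

\begin{theorem}\label{thm:B}
Let $X$ be a separable UMD space and let $M$ be an $X$-valued continuous local martingale on $[0,1]$ with $M(0)=0$.
\begin{enumerate}[\rm(i)]
\item Almost surely, $M\in B^{1/2}_{\Phi_2,\infty}(0,1;X)$ if and only if $G^{1/2}+\Lambda^{1/2}<\infty$. For $p\in[1,\infty)$,
\[
\E\|M\|^p_{B^{1/2}_{\Phi_2,\infty}(0,1;X)}\eqsim_{p,X}\E\big(G^{1/2}+\Lambda^{1/2}\big)^p.
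\]
\item Let $\alpha\in(0,1/2]$ and let $A$ generate an analytic $C_0$-semigroup $S$. Almost surely on $\{G^\alpha+\Lambda^\alpha<\infty\}$, the solution $u=M+A(S*M)$ of $\mathrm du=Au\ud t+\mathrm dM$, $u(0)=0$, is well defined and belongs to $B^\alpha_{\Phi_2,\infty}(0,1;X)$. Parts {\rm(ii)} and {\rm(iii)} of Theorem \ref{thm:A} hold with this space, $G^\alpha$ and $\Lambda^\alpha$ in place of $B_q$, $G_q$ and $\Lambda_q$, and with $C$ depending only on $X$, $A$ and $\alpha$.
\end{enumerate}
\end{theorem}

The superscripts in $G^\alpha$ and $\Lambda^\alpha$ are indices, not powers. Since $\sigma_M\le\Gamma_M$, both quantities are finite if $\sup_I|I|^{-\alpha}\Gamma_M(I)<\infty$. For the stochastic integral of \cite{NVW} one has $\Gamma_M(I)=\|f\|_{\gamma(L^2(I;H),X)}$.

The proof in \cite{OV} depends on Seidler's theorem \cite{Sei} that the Burkholder--Davis--Gundy constant of a $2$-smooth space grows like $\sqrt p$. We start from a first moment inequality instead, and use that it holds under every equivalent probability measure. Girsanov's theorem then gives a Gaussian tail governed by the weak variance alone. This also yields the growth $\sqrt p$ in every UMD space (Corollary \ref{cor:BDG}).

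Several ingredients are borrowed. The relation between entropy and drift goes back to F\"ollmer \cite{Fol} and Bou\'e and Dupuis \cite{BD}; it was used for concentration and functional inequalities in \cite{DGW,Leh}. The weak variance appears in the Gaussian estimates of \cite{HV}. Centring dyadic sums by conditional expectations is taken from \cite{OV}. We pass from tails to moments by Burkholder's method \cite{Bur}, as in \cite{CvW}. The lower bounds adapt the law of large numbers for functionals of normalized increments, see \cite{JP}.

\section{Preliminaries}

All Banach spaces are real, and a semigroup is called analytic if its complexification is. The filtration $(\F_t)$ satisfies the usual conditions. We take $T=1$; the general case of Theorem \ref{thm:A} follows by a linear change of time. Stopping times take values in $[0,1]$, with $\inf\emptyset=1$, and $M^\tau=M(\cdot\wedge\tau)$.

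\subsection{Besov--Orlicz spaces}
For a Young function $\cN$ we write $\|x\|_\cN=\inf\{\lambda>0:\int\cN(\|x\|/\lambda)\ud t\le1\}$. Let $\Delta_hx(t)=x(t+h)-x(t)$ for $t\in(0,1-h)$. For $\alpha\in(0,1)$, the norm of $B^\alpha_{\cN,\infty}(0,1;X)$ is $\|x\|_\cN+|x|_{\alpha,\cN}$, where
\[
|x|_{\alpha,\cN}=\sup_{0<h<1}h^{-\alpha}\|\Delta_hx\|_\cN .
\]
For a non-negative function $a$ of closed intervals, set
\[
a_n=\sum_{I\in\D_n}a(I)\one_I,\qquad
[a]_{\alpha,\cN}=\sup_{n\ge0}2^{n\alpha}\|a_n\|_\cN,\qquad
[a]_{\alpha,\infty}=\sup_{n\ge0}2^{n\alpha}\|a_n\|_{L^\infty}.
\]
The oscillation of $x$ is $o_x(I)=\sup_{s,t\in I}\|x(t)-x(s)\|$. The following is a variant of the dyadic descriptions in \cite{Cie,Roy}.

\begin{lemma}\label{lem:dyadic}
Let $q\in(2,\infty]$, $\cN=\cN_q$ and $1/q<\alpha<1$. For continuous $x:[0,1]\to X$ with $x(0)=0$,
\[
\|x\|_{B^\alpha_{\cN,\infty}(0,1;X)}\eqsim_{\alpha,q}|x|_{\alpha,\cN}\eqsim_{\alpha,q}[o_x]_{\alpha,\cN}.
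\]
\end{lemma}

\begin{proof}
If $2^{-n-1}<h\le2^{-n}$, then $\|\Delta_hx(t)\|\le(o_x)_n(t)+(o_x)_n(t+h)$. Hence $|x|_{\alpha,\cN}\le4[o_x]_{\alpha,\cN}$. Also $\sup\|x\|\le o_x([0,1])$. It remains to bound $[o_x]_{\alpha,\cN}$ when $|x|_{\alpha,\cN}\le1$.

Let $E_j$ denote averaging over the intervals of $\D_j$ and let $d_j=E_jx-E_{j-1}x$. Minkowski's inequality gives $\|x-E_jx\|_\cN\le2\cdot2^{-j\alpha}$, so $\|d_j\|_\cN\le6\cdot2^{-j\alpha}$. Fix $n$, and let $D_k$ be the function which equals $\|d_{n+k}\|_{L^\infty(I;X)}$ on each $I\in\D_n$. Since $x=E_nx+\sum_{k\ge1}d_{n+k}$ in $L^\infty$, we have $(o_x)_n\le2\sum_{k\ge1}D_k$ a.e.

As $d_{n+k}$ is constant on the intervals of $\D_{n+k}$, we have $\int\psi(D_k)\le2^k\int\psi(\|d_{n+k}\|)$ for every $\psi\ge0$. For $q<\infty$ this gives $\|D_k\|_\cN\le2^{k/q}\|d_{n+k}\|_\cN$. For $q=\infty$ and $\lambda>\|d_{n+k}\|_\cN$ it gives $\int\exp(D_k^2/\lambda^2)\le2^{k+1}$, so $\|D_k\|_\cN\le\sqrt{k+1}\,\lambda$ by Jensen's inequality. In both cases $\sum_k\|D_k\|_\cN\le C2^{-n\alpha}$.
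\end{proof}

\subsection{Two classes of martingales}\label{sub:classes}
We treat two settings in parallel.
\begin{itemize}
\item[(U)] $X$ is a separable UMD space and $M$ is a continuous local martingale in $X$ with $M(0)=0$.
\item[(S)] $X$ is separable and $2$-smooth, i.e.\ $\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2$ for some $D$ and all $x,y$. Here $M=f\cdot W=\int_0^\cdot f\ud W$, where $f$ is progressive with paths in $L^2(0,1;\gamma(H,X))$.
\end{itemize}
In both cases $X$ is reflexive. Fix increasing finite-dimensional subspaces $F_m\subset X^*$ with dense union, and let $\pi_m:X\to X_m$ be the quotient map by the annihilator of $F_m$. Then $\|\pi_mx\|\uparrow\|x\|$. The UMD constant, respectively the constant $D$, of $X_m$ is at most that of $X$. For $I=[a,b]$ define
\[
\sigma_M(I)^2=\sup\big\{\la x^*M\ra_b-\la x^*M\ra_a:\ x^*\in\textstyle\bigcup_mF_m,\ \|x^*\|\le1\big\}.
\]
In (U), let $\Gamma_{\pi_mM}(I)$ be the $L^2$-norm of a centred Gaussian vector in $X_m$ whose covariance is the increment over $I$ of the covariation matrix of $\pi_mM$. These numbers increase with $m$, and $\Gamma_M(I)$ is their limit. By \cite[Section 3]{Yar} this agrees with the description in the introduction. In (S) we put instead $\Gamma_M(I)=\|f\|_{L^2(I;\gamma(H,X))}$. There we also have
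\begin{equation}\label{eq:sigmaf}
\sigma_M(I)^2\le\int_I\|f(t)\|^2_{\cL(H,X)}\ud t .
\end{equation}

We use the following known Burkholder--Davis--Gundy inequalities. There is $K$, depending only on $X$, such that
\begin{align}
\E\,o_M([0,1])&\le K\,\E\,\Gamma_M([0,1])&&\text{in (U) and (S)},\label{eq:up}\\
\E\,\Gamma_M([0,1])&\le K\,\E\,o_M([0,1])&&\text{in (U)}.\label{eq:low}
\end{align}
They hold on every filtered probability space, and in every $X_m$ with the same $K$. In (U) this follows from \cite[Theorem 1.1]{Yar}, applied in the UMD space $(\bigoplus_mX_m)_{\ell^2}$, and monotone convergence. By \eqref{eq:low} and stopping, $\Gamma_M([0,1])<\infty$ a.s. In (S) one has more generally, see \cite{Sei} or \cite[Theorem 3.1]{CvW},
\begin{equation}\label{eq:BDGp}
\E\big(o_M([a,b])^p\,\big|\,\F_a\big)\le c_{p,D}\,\E\big(\Gamma_M([a,b])^p\,\big|\,\F_a\big),\qquad 1\le p<\infty .
\end{equation}
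The conditional form is obtained by multiplying $f$ by $\one_F\one_{(a,b]}$ with $F\in\F_a$.

\subsection{Stopping}
Call a $[0,\infty]$-valued functional $U$ of $M$ \emph{regular} if $t\mapsto U(M^t)$ is an adapted, non-decreasing, left-continuous process starting from $0$, its value at each stopping time $\tau$ is $U(M^\tau)$, and
\[
U(M-M^\tau)\le U(M)\le U(M^\tau)+U(M-M^\tau).
\]
In this case $\tau=\inf\{t:U(M^t)>\lambda\}$ is a stopping time for every $\lambda>0$, and
\begin{equation}\label{eq:stop}
U(M^\tau)\le\lambda,\qquad\{\tau<1\}=\{U(M)>\lambda\}.
\end{equation}

Let $a$ be one of $o_M$, $\Gamma_M$, $\sigma_M$. Then $a$ is monotone and subadditive in the interval, and it is a supremum of continuous functions of the endpoints. Passing to $M^\tau$ or $M-M^\tau$ replaces $I$ by $I\cap[0,\tau]$ or $I\cap[\tau,1]$. Therefore $a([0,1])$, $[a]_{\alpha,\cN}$ and $[a]_{\alpha,\infty}$ are regular. In (S), so are $G_q$ and $\Lambda_q$.

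\section{Exponential estimates for continuous martingales}

The first lemma is the entropy bound behind the variational formula of \cite{BD,Fol,Leh}. We include the proof because the filtration need not be Brownian.

\begin{lemma}\label{lem:entropy}
Let $V$ be a bounded $\F_1$-measurable random variable. There are a probability measure $\Q\sim\P$ and a real continuous local martingale $L$ such that $m-\la m,L\ra$ is a $\Q$-local martingale for every real continuous $\P$-local martingale $m$, and
\[
\log\E e^V\le\E_\Q\big(V-\tfrac12\la L\ra_1\big).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the c\`adl\`ag martingale with $Z_1=e^V/\E e^V$. It is bounded and bounded away from zero. Put $\mathrm d\Q=Z_1\ud\P$ and $L=\int Z_-^{-1}\ud Z^c$, where $Z^c$ is the continuous martingale part of $Z$. The first assertion is Girsanov's theorem \cite[Theorem III.3.11]{JS}.

Apply It\^o's formula to $Z\log Z$. The stochastic integral has mean zero. By convexity, the jump terms are non-negative and $\E Z_0\log Z_0\ge0$. Hence
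\[
\E_\Q V-\log\E e^V=\E Z_1\log Z_1\ge\tfrac12\,\E\int_0^1Z_{t-}\ud\la L\ra_t=\tfrac12\,\E_\Q\la L\ra_1.\qedhere
\]
\end{proof}

For finite $q$ we need one more first moment estimate. Its proof uses the truncation from Kolmogorov's strong law of large numbers.

\begin{lemma}\label{lem:Lq}
In setting {\rm(S)}, let $2<q<\infty$. Then $\E[o_M]_{1/2,\cN_q}\le K_q\E G_q$, where $K_q$ depends only on $q$ and $D$.
\end{lemma}

\begin{proof}
Write $U=[o_M]_{1/2,\cN_q}$ and $g=\|f\|_{\gamma(H,X)}$, so that
\[
U^q=\sup_n\sum_{I\in\D_n}|I|^{1-q/2}o_M(I)^q .
\]
Assume first that $G_q\le1$. Put $g_n=g\one_{\{g^q\le2^n\}}$. For $I\in\D_n$, let $\eta_I$ and $\eta'_I$ be the values of $|I|^{1-q/2}o(I)^q$ for the integrals of $f\one_{\{g^q\le2^n\}}$ and $f\one_{\{g^q>2^n\}}$, respectively.

By H\"older's inequality $\int_Ig^2\le|I|^{1-2/q}$, and so
\[
|I|^{1-q/2}\Big(\int_I(g-g_n)^2\Big)^{q/2}\le2^{n(1-2/q)}\int_I(g-g_n)^2 .
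\]
Since $q>2$, \eqref{eq:BDGp} now gives
\begin{equation}\label{eq:large}
\E\sum_n\sum_{I\in\D_n}\eta'_I\le C\,\E\int_0^1g^2\sum_{n:\,2^n<g^q}2^{n(1-2/q)}\ud t\le C\,\E G_q^q .
\end{equation}

Next, for $I=[a,b]\in\D_n$ let $\zeta_I=\eta_I-c_{q,D}\int_Ig_n^q$. By \eqref{eq:BDGp} with exponents $q$ and $2q$ and H\"older's inequality,
\[
\E(\zeta_I|\F_a)\le0,\qquad\E\zeta_I^2\le C2^{-n}\,\E\int_Ig_n^{2q}.
\]
Thus $\sum_{I\in\D_n}\eta_I\le c_{q,D}+R_n$, where $R_n=\sum_{I\in\D_n}(\zeta_I-\E(\zeta_I|\F_a))$ is a sum of orthogonal terms, and
\begin{equation}\label{eq:small}
\E\sum_nR_n^2\le C\,\E\int_0^1g^{2q}\sum_{n:\,2^n\ge g^q}2^{-n}\ud t\le C\,\E G_q^q .
\end{equation}
By \eqref{eq:large}, \eqref{eq:small} and Markov's inequality, $\P(U>C_0)\le C\E G_q^q$ with $C_0^q=2^{q-1}(c_{q,D}+2)$.

For general $f$, stop when $G_q$ exceeds $\lambda$ and rescale. By \eqref{eq:stop},
\[
\P(U>C_0\lambda)\le\P(G_q>\lambda)+C\lambda^{-q}\,\E(G_q\wedge\lambda)^q .
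\]
Integration over $\lambda\in(0,\infty)$ completes the proof.
\end{proof}

The next result is the key estimate. It has the form of the scalar exponential supermartingale inequality.

\begin{theorem}\label{thm:exp}
Let $Y$ and $s$ be given by one of the following.
\begin{enumerate}[\rm(a)]
\item In {\rm(U)} or {\rm(S)}: $Y=o_M([0,1])-K\Gamma_M([0,1])$ and $s=\sigma_M([0,1])$.
\item In {\rm(U)}: $Y=K^{-1}\Gamma_M([0,1])-o_M([0,1])$ and $s=\sigma_M([0,1])$.
\item In {\rm(S)}, with $2<q<\infty$ and $G_q<\infty$ a.s.: $Y=[o_M]_{1/2,\cN_q}-K_qG_q$ and $s=\Lambda_q$.
\end{enumerate}
If $\tau$ is a stopping time and $M=0$ on $[0,\tau]$, then for all $\theta,r,\delta>0$,
\[
\E\big(e^{\theta Y-\theta^2s^2/2}\,\big|\,\F_\tau\big)\le1,\qquad
\P(Y>r\delta,\ s\le\delta\,|\,\F_\tau)\le e^{-r^2/2}.
\]
\end{theorem}

\begin{proof}
The second estimate follows from the first with $\theta=r/\delta$. Put $V=\theta Y-\theta^2s^2/2$. It suffices to prove $\E e^V\le1$ for all $M$. Indeed, for $F\in\F_\tau$ the process $\one_FM$ belongs to the same class, and the inequality for $\one_FM$ reads $\E\one_Fe^V\le\P(F)$.

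Replace $M$ by $\pi_mM$ and, in case (c), restrict the supremum in $[o_M]_{1/2,\cN_q}$ to $n\le m$. The resulting variables satisfy $\liminf_mV_m\ge V$, so by Fatou's lemma we may fix $m$. All quantities entering $Y$ and $s$, evaluated at $M^t$, are now continuous in $t$. By stopping and Fatou's lemma again, we may assume that they are bounded.

Take $\Q$ and $L$ from Lemma \ref{lem:entropy}. Define $b=\la M,L\ra$ coordinatewise and put $\widetilde M=M-b$. Under $\Q$ this is a continuous local martingale with the same covariation as $M$. In (S) it is the integral of the same integrand with respect to $\widetilde Wh=Wh-\la Wh,L\ra$, $h\in H$, which is a cylindrical Brownian motion under $\Q$ by L\'evy's theorem. Let $\widetilde Y$ be obtained from $Y$ by replacing $o_M$ with $o_{\widetilde M}$. Applying \eqref{eq:up}, \eqref{eq:low} or Lemma \ref{lem:Lq} under $\Q$, we get $\E_\Q\widetilde Y\le0$.

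The Kunita--Watanabe inequality, applied to $x^*M$ and $L$ for $\|x^*\|\le1$, gives
\[
|o_M(I)-o_{\widetilde M}(I)|\le o_b(I)\le\sigma_M(I)\la L\ra_1^{1/2}
\]
for all $I$. In case (c) we also have $[\sigma_M]_{1/2,\cN_q}\le\Lambda_q$, by \eqref{eq:sigmaf} and H\"older's inequality. Hence $Y\le\widetilde Y+s\la L\ra_1^{1/2}$ in all three cases, and
\[
\log\E e^V\le\theta\,\E_\Q\widetilde Y-\tfrac12\,\E_\Q\big(\theta s-\la L\ra_1^{1/2}\big)^2\le0.\qedhere
\]
\end{proof}

We say that a triple $(U,V,\Sigma)$ of regular functionals has \emph{property} (T) in a given setting if
\begin{equation}\tag{T}
\P\big(U(M)>V(M)+r\delta,\ \Sigma(M)\le\delta\,\big|\,\F_\tau\big)\le18\cdot2^{-r^2/4}
\end{equation}
for all $r,\delta>0$, all stopping times $\tau$, and all $M$ in that setting which vanish on $[0,\tau]$.

\begin{lemma}\label{lem:goodlambda}
If $(U,V,\Sigma)$ has property {\rm(T)}, then for every $M$:
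\begin{enumerate}[\rm(i)]
\item $U<\infty$ a.s.\ on $\{V+\Sigma<\infty\}$;
\item $\P(U>V+6r\delta,\ \Sigma\le\delta)\le2e^{-r^2}$ for $r,\delta>0$;
\item $\|U\|_{L^p(\Omega)}\le6\|V\|_{L^p(\Omega)}+36\sqrt p\,\|\Sigma\|_{L^p(\Omega)}$ for $p\in[1,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), take $\tau=0$ and use $\min\{1,18\cdot2^{-9r^2}\}\le2e^{-r^2}$. Letting $r\to\infty$ and then $\delta\to\infty$ gives (i).

For (iii), let $r=6\sqrt p$, so that $18\cdot2^{-r^2/4}\le\frac123^{-p}$. Given $\lambda>0$, take $\tau$ as in \eqref{eq:stop} and put $M'=M-M^\tau$. On the event $\{U>3\lambda,\ V\vee r\Sigma\le\lambda\}$ we have $\tau<1$, $U(M')>V(M')+\lambda$ and $\Sigma(M')\le\lambda/r$. So (T), applied to $M'$, gives
\[
\P(U>3\lambda)\le\P(V\vee r\Sigma>\lambda)+\tfrac123^{-p}\,\P(U>\lambda).
\]
Multiply by $p\lambda^{p-1}$, integrate over $(0,k)$ and absorb the last term. This yields $\E((U/3)\wedge k)^p\le2\,\E(V\vee r\Sigma)^p$. Let $k\to\infty$.
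\end{proof}

Theorem \ref{thm:exp}(a) and Lemma \ref{lem:goodlambda} give the following at once.

\begin{corollary}\label{cor:BDG}
In {\rm(U)} and in {\rm(S)}, for all $p\in[1,\infty)$,
\[
\Big(\E\sup_{t\le1}\|M(t)\|^p\Big)^{1/p}\le6K\|\Gamma_M([0,1])\|_{L^p(\Omega)}+36\sqrt p\,\|\sigma_M([0,1])\|_{L^p(\Omega)}.
\]
\end{corollary}

\section{Temporal regularity of martingales}

We now apply Theorem \ref{thm:exp} on all dyadic intervals simultaneously.

\begin{theorem}\label{thm:mart}
Let $\alpha\in(0,1)$ and $2<q<\infty$. The following triples have property {\rm(T)}:
\begin{enumerate}[\rm(a)]
\item $\big([o_M]_{\alpha,\Phi_2},\ K[\Gamma_M]_{\alpha,\Phi_2},\ [\sigma_M]_{\alpha,\infty}\big)$ in {\rm(U)} and in {\rm(S)};
\item $\big(K^{-1}[\Gamma_M]_{\alpha,\Phi_2},\ [o_M]_{\alpha,\Phi_2},\ [\sigma_M]_{\alpha,\infty}\big)$ in {\rm(U)};
\item $\big([o_M]_{1/2,\cN_q},\ K_qG_q,\ \Lambda_q\big)$ in {\rm(S)}.
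\end{enumerate}
\end{theorem}

\begin{proof}
In case (c), the event in (T) is contained in $\{G_q<\infty\}$. Stop when $G_q$ exceeds $k$, apply Theorem \ref{thm:exp}(c) and let $k\to\infty$.

For (a) and (b), let $M=0$ on $[0,\tau]$. By homogeneity we take $\delta=1$. By \eqref{eq:stop} we may stop $M$ so that $[\sigma_M]_{\alpha,\infty}\le1$ a.s.; this does not change $M$ on the event in (T). Define
\[
\xi(I)=|I|^{-\alpha}\big(o_M(I)-K\Gamma_M(I)\big)^+
\quad\text{or}\quad
\xi(I)=|I|^{-\alpha}\big(K^{-1}\Gamma_M(I)-o_M(I)\big)^+
\]
in case (a) or (b), respectively. Let $\Xi=\sup_n\|\xi_n\|_{\Phi_2}$. By the triangle inequality in $L^{\Phi_2}$, the first member of the triple is at most the second plus $\Xi$. So we have to show that
\begin{equation}\label{eq:Xi}
\P(\Xi>r\,|\,\F_\tau)\le18\cdot2^{-r^2/4}.
\end{equation}

Let $I=[a,b]$ be dyadic. The martingale $M^b-M^a$ vanishes on $[0,a\vee\tau]$, and $\sigma_M(I)\le|I|^\alpha$. By Theorem \ref{thm:exp}, $\P(\xi(I)>r\,|\,\F_{a\vee\tau})\le e^{-r^2/2}$. Hence $\eta_I=\exp(\xi(I)^2/8)$ satisfies
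\[
\E(\eta_I^2\,|\,\F_{a\vee\tau})\le1+\int_0^\infty\tfrac r2\,e^{-r^2/4}\ud r=2 .
\]
The variables $\eta_I-\E(\eta_I|\F_{a\vee\tau})$, $I\in\D_n$, are martingale differences for the filtration $(\F_{t\vee\tau})$. Their average $R_n$ therefore satisfies $\E(R_n^2|\F_\tau)\le2^{1-n}$. It follows that
\[
R:=\sup_n\int_0^1e^{\xi_n^2/8}\ud t\le\sqrt2+\Big(\sum_{n\ge0}R_n^2\Big)^{1/2},
\qquad\E(R^2|\F_\tau)\le(\sqrt2+2)^2\le18 .
\]
For $r^2<8$, \eqref{eq:Xi} is trivial. If $r^2\ge8$ and $R\le2^{r^2/8}$, Jensen's inequality gives $\int_0^1\exp(\xi_n^2/r^2)\ud t\le R^{8/r^2}\le2$ for all $n$, that is, $\Xi\le r$. Now \eqref{eq:Xi} follows from Chebyshev's inequality for $R$.
\end{proof}

\section{Necessary conditions}

In setting (S), let $A$ generate an analytic $C_0$-semigroup $S$ and let $u$ be a jointly measurable version of
\[
u(t)=\int_0^tS(t-s)f(s)\ud W(s).
\]
Over short times the semigroup is negligible, and the normalized increments of $u$ have the Gaussian distribution determined by $f$. This leads to a pathwise lower bound.

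\begin{proposition}\label{prop:lower}
For $q\in(2,\infty]$ we have $\max\{G_q,\Lambda_q\}\le|u|_{1/2,\cN_q}$ a.s.
\end{proposition}

\begin{proof}
By stopping we may assume that $f\in L^2(\Omega\times(0,1);\gamma(H,X))$. Let $\mu_t$ be the random centred Gaussian measure on $X$ with covariance $f(t)f(t)^*$, and let
\[
z_h(t)=h^{-1/2}\int_t^{t+h}f(t)\ud W(s).
\]
The variable $z_h(t)$ is $\F_{t+h}$-measurable, and its conditional law given $\F_t$ is $\mu_t$. We claim that
\begin{equation}\label{eq:freeze}
\lim_{h\downarrow0}\E\int_0^{1-h}\|h^{-1/2}\Delta_hu(t)-z_h(t)\|^2\ud t=0 .
\end{equation}
We have
\[
\Delta_hu(t)=\int_t^{t+h}S(t+h-s)f\ud W+\int_0^t\big(S(t+h-s)-S(t-s)\big)f\ud W .
\]
By analyticity $\|S(r+h)-S(r)\|\le C\min\{1,h/r\}$ for $r,h\in(0,1)$, and the integral over $r$ of the square of this bound is at most $Ch$. By \eqref{eq:BDGp}, the expression in \eqref{eq:freeze} is thus at most $C\,\E\|f\|^2_{L^2(0,1;\gamma(H,X))}$, uniformly in $h$.

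By linearity and density, it now suffices to prove \eqref{eq:freeze} when $f$ is a finite sum of terms $\one_{(a,b]}\one_F\,e\otimes x$ with $F\in\F_a$, $e\in H$ and $x\in D(A)$. Then $u=M+\int_0^\cdot Au\ud s$ with $Au(s)$ bounded in $L^2(\Omega;X)$. So $\Delta_hu(t)-\Delta_hM(t)=O(h)$ in $L^2(\Omega;X)$, uniformly in $t$. Moreover, $h^{-1/2}\Delta_hM(t)=z_h(t)$ outside a set of $t$ of measure $O(h)$, and both are bounded in $L^2(\Omega;X)$. This proves \eqref{eq:freeze}.

Fix $\lambda,k>0$ and let $\phi(x)=\cN_q(\|x\|/\lambda)\wedge k$, a bounded Lipschitz function. The variables $\phi(z_h(t))-\int\phi\ud\mu_t$ are bounded by $k$, and they are orthogonal for times at distance at least $h$. Their integral over $(0,1-h)$ therefore has second moment at most $2hk^2$. Together with \eqref{eq:freeze} this gives
\[
\int_0^{1-h}\phi(h^{-1/2}\Delta_hu(t))\ud t\longrightarrow\int_0^1\!\int_X\phi\ud\mu_t\ud t\quad\text{in }L^2(\Omega).
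\]
On $\{|u|_{1/2,\cN_q}<\lambda\}$ the left-hand side is at most $1$ for all $h$. Let $k\to\infty$. We find that almost surely, for all rational $\lambda>|u|_{1/2,\cN_q}$,
\begin{equation}\label{eq:modular}
\int_0^1\!\int_X\cN_q(\|x\|/\lambda)\ud\mu_t(x)\ud t\le1 .
\end{equation}

The function $y\mapsto\cN_q(\sqrt y)$ is convex and $\int\|x\|^2\ud\mu_t=\|f(t)\|^2_{\gamma(H,X)}$. Hence $G_q\le\lambda$ by Jensen's inequality. For $q<\infty$ we are done, since $\Lambda_q\le G_q$.

For $q=\infty$, the inner integral in \eqref{eq:modular} is finite for a.e.\ $t$. Fix such a $t$ and $\|x^*\|\le1$. Under $\mu_t$, the functional $x^*$ is Gaussian with variance $\|f(t)^*x^*\|^2$, and $\exp(|x^*|^2/\lambda^2)$ is integrable. This forces $2\|f(t)^*x^*\|^2<\lambda^2$. Thus $\Lambda_\infty\le\lambda$.
\end{proof}

In particular, the theorem of \cite{OSK} has a converse.

\begin{corollary}\label{cor:lip}
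Let $m$ be a real continuous local martingale with $m(0)=0$. Almost surely,
\[
\la m\ra_b-\la m\ra_a\le|m|^2_{1/2,\Phi_2}(b-a),\qquad0\le a<b\le1 .
\]
Consequently, $[\sigma_M]_{1/2,\infty}\le|M|_{1/2,\Phi_2}$ a.s.\ in setting {\rm(U)}.
\end{corollary}

\begin{proof}
Let $\Omega_0=\{|m|_{1/2,\Phi_2}<\infty\}$, and let $g_n=2^n(m(b)-m(a))^2$ on each $[a,b]\in\D_n$. By Lemma \ref{lem:dyadic} and the embedding $L^{\Phi_2}\subset L^4$, the sequence $(g_n)$ is bounded in $L^2(0,1)$ at each point of $\Omega_0$. Along a subsequence, almost surely $\int_0^tg_n\to\la m\ra_t$ for all dyadic $t$. By weak compactness, $\la m\ra$ is absolutely continuous a.s.\ on $\Omega_0$.

Let $v(t)=\limsup_kk(\la m\ra_t-\la m\ra_{(t-1/k)^+})$ where this is finite, and $v(t)=0$ elsewhere. This process is progressive and equals the derivative of $\la m\ra$ a.e. Put $\rho=\inf\{t:\la m\ra_t\ne\int_0^tv\}$. Then $m^\rho=m$ a.s.\ on $\Omega_0$, and $m^\rho$ has absolutely continuous quadratic variation. By \cite[Theorem 3.4.2]{KS}, on an extension of the probability space $m^\rho$ is the integral of a process $f$ with $f^2=v\one_{[0,\rho]}$ against a Brownian motion. Proposition \ref{prop:lower} with $A=0$ and $q=\infty$ gives the first assertion.

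For the second, apply the first to $x^*M$, with $x^*$ in a countable set which is dense in the unit ball of each $F_m$.
\end{proof}

\section{Temporal regularity of stochastic convolutions}

We need one deterministic result, \cite[Theorem 4.4]{OV}. Let $A$ generate an analytic $C_0$-semigroup $S$ on a Banach space $X$, and let $q\in(2,\infty]$ and $1/q<\alpha<1$. If $x\in B^\alpha_{\cN_q,\infty}(0,1;X)$ is continuous and $x(0)=0$, then $S*x(t)=\int_0^tS(t-s)x(s)\ud s$ belongs to $D(A)$ for a.e.\ $t$, and
\begin{equation}\label{eq:det}
\|A(S*x)\|_{B^\alpha_{\cN_q,\infty}(0,1;X)}\le C\|x\|_{B^\alpha_{\cN_q,\infty}(0,1;X)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The lower bound in (i), and with it the necessity, is Proposition \ref{prop:lower}.

Let $M=f\cdot W$ and $J(t)=\int_0^tS(r)\ud r$. The stochastic Fubini theorem gives $S*M(t)=\int_0^tJ(t-s)f(s)\ud W(s)$. Since $AJ(t)=S(t)-\mathrm{Id}$, almost surely $u=M+A(S*M)$ a.e.\ on $(0,1)$. This is the representation of \cite{DKZ}, which was also used in \cite{OV}. By \eqref{eq:det} and Lemma \ref{lem:dyadic},
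\[
\|u\|_{B_q}\le C[o_M]_{1/2,\cN_q}\quad\text{a.s.}
\]
For $q<\infty$, the remaining assertions follow from Theorem \ref{thm:mart}(c) and Lemma \ref{lem:goodlambda}. For $q=\infty$, Jensen's inequality for $y\mapsto e^y$ on each dyadic interval gives $[\Gamma_M]_{1/2,\Phi_2}\le G_\infty$, and \eqref{eq:sigmaf} gives $[\sigma_M]_{1/2,\infty}\le\Lambda_\infty$. So they follow from Theorem \ref{thm:mart}(a) and Lemma \ref{lem:goodlambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $G^\alpha=[\Gamma_M]_{\alpha,\Phi_2}$ and $\Lambda^\alpha=[\sigma_M]_{\alpha,\infty}$. Theorem \ref{thm:mart}(a) and Lemmas \ref{lem:goodlambda} and \ref{lem:dyadic} give (ii) for $A=0$, and \eqref{eq:det} extends it to general $A$. This includes the sufficiency and the upper estimate in (i).

Conversely, $\Lambda^{1/2}\le|M|_{1/2,\Phi_2}$ a.s.\ by Corollary \ref{cor:lip}, and $[o_M]_{1/2,\Phi_2}\le C|M|_{1/2,\Phi_2}$ by Lemma \ref{lem:dyadic}. By Theorem \ref{thm:mart}(b) and Lemma \ref{lem:goodlambda}, $G^{1/2}$ is a.s.\ finite on $\{|M|_{1/2,\Phi_2}<\infty\}$, and
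\[
\|G^{1/2}\|_{L^p(\Omega)}\le CK\sqrt p\,\big(\E|M|^p_{1/2,\Phi_2}\big)^{1/p}.\qedhere
\]
\end{proof}

For $q=\infty$, no condition on $\|f(\cdot)\|_{\gamma(H,X)}$ alone can be both necessary and sufficient.

\begin{example}\label{ex}
Let $X=H=\ell^2$ and $n(t)=\lceil\log(e/t)\rceil$. Let $f(t)$ be the orthogonal projection onto the first $n(t)$ coordinates. Then $\|f(t)\|_{\gamma(H,X)}=\sqrt{n(t)}$ is unbounded but belongs to $L^{\Phi_2}(0,1)$, and $\Lambda_\infty=1$. Hence $u\in B^{1/2}_{\Phi_2,\infty}(0,1;X)$ a.s., for every analytic semigroup. The integrand $\sqrt{n(t)}\,e_1\otimes e_1$ has the same $\gamma$-norm at each time. For it $\Lambda_\infty=\infty$, so the solution almost surely does not belong to this space.
\end{example}

Finally, the assumption on the semigroup cannot be weakened. Note that $B_q\subset B^{1/2}_{2,\infty}(0,1;X)$ for all $q\in(2,\infty]$.

\begin{proposition}\label{prop:analytic}
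Let $A$ generate a $C_0$-semigroup $S$ on a separable $2$-smooth space $X$, and let $\beta$ be a real Brownian motion. Suppose that, for every $x\in X$, the process $u_x(t)=\int_0^tS(t-s)x\ud\beta(s)$ has paths in $B^{1/2}_{2,\infty}(0,1;X)$ a.s. Then $S$ is analytic.
\end{proposition}

\begin{proof}
By Fernique's theorem and the uniform boundedness principle, $\E\|\Delta_hu_x\|^2_{L^2(0,1-h;X)}\le Ch\|x\|^2$. Apply the It\^o isometry to $x^*\Delta_hu_x(t)$ for $t\in[\frac12,\frac34]$. We obtain $c>0$ such that
\begin{equation}\label{eq:weak}
\int_0^{1/2}\big|x^*\big(S(r+h)x-S(r)x\big)\big|^2\ud r\le ch\|x\|^2\|x^*\|^2,\qquad0<h\le\tfrac14 .
\end{equation}
After enlarging $c$, this holds in the complexification, where we now work.

Let $\kappa=\sup_{r\le1}\|S(r)\|$. Let $\xi\in\mathbb R$ be so large in modulus that $h=\pi/|\xi|$ satisfies $h\le\frac14$ and $2ch\le\frac12$. Take unit vectors $x\in D(A)$ and $x^*$ with $x^*(x)=1$, and put $\varepsilon=\|(i\xi-A)x\|$. Then $\|S(r)x-e^{i\xi r}x\|\le\kappa\varepsilon r$ for $r\le1$, and so
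\[
\big|x^*\big(S(r+h)x-S(r)x\big)\big|\ge2-\kappa\varepsilon(4c+1)h,\qquad0\le r\le2ch .
\]
If $\kappa\varepsilon(4c+1)h\le1$, the integral in \eqref{eq:weak} is at least $2ch$, which is impossible. Therefore $\|(i\xi-A)x\|\ge c'|\xi|\|x\|$ for some $c'>0$, all $x\in D(A)$ and all large $|\xi|$. For $\omega$ above the growth bound of $S$ it follows that $\sup_\xi\|\xi(\omega+i\xi-A)^{-1}\|<\infty$. This implies analyticity by \cite[Theorem II.4.6]{EN}.
\end{proof}

\end{document}
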